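# A linear kernel for bounded-state parsimony distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $t$-state maximum parsimony distance has a kernel with at most $120k$ leaves for every $t\ge2$. This improves the $O(k\log k)$ kernel of Deen et al. and answers their main open question. The key step is the inequality $d_{\rm TBR}\le 6\,d^2_{\rm MP}$. For an unbounded number of states we prove $d_{\rm TBR}\le\frac52\,d^\infty_{\rm MP}$. This reduces the known kernel from $560k$ to $50k$ leaves and gives a $5/2$-approximation algorithm for TBR distance, improving on the ratio 3.

## 1. Introduction

All trees are unrooted binary phylogenetic trees. A *character* $f$ assigns a state to each leaf. Its *parsimony score* $\ell_f(T)$ is the minimum, over all extensions of $f$ to the vertices of $T$, of the number of *mutation edges*, that is, edges whose ends have different states. For trees $S,T$ on a set $X$ of $n$ leaves and $t\in\{2,3,\dots,\infty\}$, let
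$$d^t_{\rm MP}(S,T)=\max_f|\ell_f(S)-\ell_f(T)|,$$
where $f$ has at most $t$ states. Let $d_{\rm TBR}$ denote the tree bisection and reconnection distance. It is known [6] that
$$d^2_{\rm MP}\le d^t_{\rm MP}\le d^\infty_{\rm MP}\le d_{\rm TBR}.\tag{1}$$
We consider the problem of deciding whether $d^t_{\rm MP}(S,T)\le k$, with parameter $k$.

### Previous results

To our knowledge, the best previous bounds are the following.

* For finite $t$, Deen, van Iersel, Janssen, Jones, Murakami and Zeh [4] gave a kernel with $1484k(\lg k+11)$ leaves and proved $d_{\rm TBR}\le54(\lg n+1)\,d^t_{\rm MP}$. They asked whether there is a linear kernel, and whether there are always $\Omega(d_{\rm TBR})$ leg-disjoint incompatible quartets.
* Dempsey, van Iersel, Jones and Zeh [5] observed that a linear kernel would follow if the quartet covering and packing programs both had constant integrality gap. They proved this for the covering program.
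* For $t=\infty$, Jones, Kelk and Stougie [8] gave a kernel with $560k$ leaves, a $(560+\varepsilon)$-approximation algorithm, and the bound $d_{\rm TBR}\le1120\,d^\infty_{\rm MP}$.
* The best approximation ratio for $d_{\rm TBR}$ is 3, due to Whidden and Zeh [12]. See [5] for the problem of improving it.

### New results

*Cherry reduction* deletes one leaf of a common cherry. *Chain reduction* shortens a common chain of at least five leaves to four. These are the rules used in [4, 9].

**Theorem 1 (linear kernel).** Let $t\in\{2,3,\dots,\infty\}$ and $S\ne T$. Exhaustive cherry and chain reduction leaves at most $120\,d^t_{\rm MP}(S,T)$ leaves. Hence the problem has a kernel with at most $120k$ leaves. For $t=\infty$, the constant 120 can be replaced by 50.

This follows from two inequalities. Agreement forests are defined in Section 2.

**Theorem 2.** For any trees $S,T$ on $X$, one can compute in polynomial time a two-state character $f$ with
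$$d_{\rm TBR}(S,T)\le 6\,\bigl(\ell_f(S)-\ell_f(T)\bigr).$$

**Theorem 3.** For any trees $S,T$ on $X$, one can compute in polynomial time a character $f$ and an agreement forest $\mathcal A$ with
$$d_{\rm TBR}(S,T)\le|\mathcal A|-1\le \tfrac52\,\bigl(\ell_f(S)-\ell_f(T)\bigr).$$

**Corollary 4.**

(a) For every $t$, there is a polynomial-time 6-approximation algorithm for $d^t_{\rm MP}$.

(b) There are polynomial-time $5/2$-approximation algorithms for $d^\infty_{\rm MP}$ and for $d_{\rm TBR}$.

(c) Any trees $S,T$ on $X$ have at least $d_{\rm TBR}(S,T)/12$ incompatible quartets whose legs in $S$ are pairwise disjoint.

We do not determine the optimal constants in Theorems 2 and 3. The constant in Theorem 3 cannot be less than 2, since there are trees with $d^\infty_{\rm MP}=1$ and $d_{\rm TBR}=2$ [8, Figure 1]. For two states we prove a stronger lower bound.

**Proposition 5.** If $d_{\rm TBR}\le C\,d^2_{\rm MP}$ for all pairs of trees, then $C\ge9/4$.

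### Method

We process the cherries of one tree, as in the agreement forest algorithms of [3, 12]. When a cherry is not a cherry of the other tree, we mark it and keep it for later. We cut the path of a marked pair once that path has shrunk to three edges. A simple invariant (Lemma 8) ensures that no marked path becomes shorter than this. The induction then builds an agreement forest and a character together. The recolouring of a cherry in Case 5 of Section 3 adapts an idea from the quartet argument of [4].

## 2. Preliminaries

### Forests

A *forest* on $X$ is a disjoint union of trees whose leaf sets partition $X$. A tree with one leaf is a single vertex, called an *isolated* leaf. We allow $X=\emptyset$, and we write $|F|$ for the number of components of $F$. Scores of forests are summed over components.

For a set $Y$ of leaves in one component, the *span* $F[Y]$ is the smallest subtree containing $Y$. Suppressing its vertices of degree 2 gives $F|Y$. For any $Y\subseteq X$, the forest $F-Y$ is obtained by restricting each component to its leaves outside $Y$ and discarding empty components. If an edge of a component $K$ separates its leaves into $A$ and $B$, then *cutting* that edge replaces $K$ by $K|A$ and $K|B$.

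The *length* of a pair of leaves is their distance, which is $\infty$ if they lie in different components. A *cherry* is a pair of length at most 2. Every tree with at least two leaves has a cherry. If $P$ is a leaf-to-leaf path in a component $K$, the components left after removing the vertices of $P$ from $K$ are said to *hang from* $P$. A path of length $r$ has $r-1$ hanging subtrees.

A partition of $X$ is *convex* in $F$ if each block lies in one component and the spans of the blocks are vertex-disjoint. An *agreement forest* of forests $G,F$ on $X$ is a partition that is convex in both and satisfies $G|B=F|B$ for every block $B$. Let $\mu(G,F)$ be the minimum number of blocks of an agreement forest. Allen and Steel [1] proved that, for trees,
$$d_{\rm TBR}(S,T)=\mu(S,T)-1.\tag{2}$$

**Lemma 6.** Let $F$ be a forest on $X$.

(a) Deleting leaves does not increase $\ell_f(F)$. Cutting an edge decreases it by 0 or 1.

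(b) Let $Y$ be a single leaf or a cherry of $F$, and let $f$ be a character on $X\setminus Y$. If all of $Y$ receives one state, then $\ell_f(F)\le\ell_f(F-Y)+1$. Some state in the given state set is *neutral* for $F$, meaning that it gives $\ell_f(F)=\ell_f(F-Y)$. If $\{a,b\}$ is a cherry, then $f(b)$ is a neutral state for $a$.

(c) The number $\beta_f(F):=\ell_f(F)+|F|$ is the minimum size of a convex partition with $f$ constant on each block.

*Proof.* Subdividing an edge does not change the score, since the new vertex can copy either end. Part (a) follows by restricting or combining optimal extensions.

Part (b) is clear if $Y$ is a whole component. Otherwise $F$ arises from $F-Y$ by attaching the span of $Y$, by one edge, to a subdividing vertex or an isolated leaf. The state of that vertex in an optimal extension is neutral. If $Y=\{a\}$ and $\{a,b\}$ is a cherry, that vertex is $b$ or can copy $b$.

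For (c), removing the mutation edges of an optimal extension gives such a partition with at most $\ell_f(F)+|F|$ blocks. Conversely, $m$ disjoint spans can be grown into a partition of the vertices into $m$ connected sets. This gives an extension with at most $m-|F|$ mutation edges. ∎

A partition attaining the minimum in (c) is called *optimal* for $f$.

Suppose that $Q=\{a,b\}$ has length 3 in $F$, with path $a,p,q,b$. Let $F/Q$ be the forest obtained by cutting $pq$ and deleting $a$ and $b$. The two subtrees hanging from the path become separate components, so $|F/Q|=|F|+1$.

**Lemma 7.** Let $G,F$ be forests on $X$.

(a) If $G'$ arises from $G$ by cutting an edge, then $\mu(G,F)\le\mu(G',F)$.

(b) For every leaf $a$, we have $\mu(G,F)\le\mu(G-a,F-a)+1$. The term $+1$ can be omitted if $a$ belongs to a common cherry $\{a,b\}$.

(c) If a pair $Q$ is a component of $G$ and has length 3 in $F$, then $\mu(G,F)\le\mu(G-Q,F/Q)+1$.

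*Proof.* Take an agreement forest of the pair on the right. In (a), keep it. In (b), add the block $\{a\}$, or, for a common cherry, add $a$ to the block of $b$. In (c), add the block $Q$. ∎

### Configurations

A *configuration* $(G,M,F)$ consists of forests $G,F$ on the same set $X$ and a set $M$ of two-leaf components of $G$, called *marked pairs*. Lengths and paths of marked pairs always refer to $F$. Deleting a leaf from a configuration means deleting it from both forests. A marked pair that loses a leaf ceases to be marked.

A configuration is

* *slack* if every marked pair has length at least 4;
* *admissible* if every marked pair has length at least 3 and, within each component of $F$, all marked paths of length 3 have the same middle edge.

**Lemma 8.**

(a) In a slack configuration, cutting an edge of $F$, deleting a leaf, or deleting both leaves of a cherry of $F$ gives an admissible configuration. The same holds if such operations are performed in several components of $F$, one in each.

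(b) If $(G,M,F)$ is admissible and $Q\in M$ has length 3, then $(G-Q,\,M\setminus\{Q\},\,F/Q)$ is admissible.

*Proof.* Let $A$ be the leaf set on one side of an edge of a component $K$. Suppose that all marked pairs inside $A$ have length at least 4. Passing from $K[A]$ to $K|A$ suppresses at most one vertex. Hence lengths drop by at most one, and every path whose length drops uses the newly created edge. Paths of distinct marked pairs cannot share an edge incident with a leaf. So if several of them now have length 3, the new edge is the middle edge of each. Thus $K|A$ satisfies the admissibility condition.

This proves (a), since a leaf or a cherry is either a whole component or one side of an edge.

For (b), let $A$ be the leaf set of either subtree hanging from the path of $Q$. A marked pair inside $A$ does not use the middle edge of that path, so it has length at least 4. The same argument applies. ∎

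Both main proofs use the following scheme. We assign a *potential* to each configuration and a *value* to each character on it. Both are zero when $X=\emptyset$. A *reduction* passes to a new configuration by deleting leaves (possibly also cutting edges) or by marking one more pair. It has

* *cost* $c$ if the old potential exceeds the new one by at most $c$;
* *gain* $g$ if every character on the new configuration extends to a character on the old one whose value is larger by at least $g$.

Suppose that every nonempty configuration in some class has a reduction within that class with $c\le\rho g$. Then induction on $(|X|,-|M|)$, ordered lexicographically, gives a character for which the potential is at most $\rho$ times the value.

There are $O(n^2)$ reductions. All our extensions of characters are computable in polynomial time, using Fitch's algorithm [7] to find optimal extensions. All our bounds on $\mu$ come from the explicit constructions in Lemma 7. The induction therefore also constructs an agreement forest whose size satisfies the bound proved for $\mu$.

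## 3. Two states: proof of Theorem 2

In this section all characters take values in $\{0,1\}$. Let $u$ be the number of unmarked components of $G$.

**Proposition 9.** Every admissible configuration has a two-state character $f$ with
$$\mu(G,F)+|F|-2u\;\le\;6\,\bigl(\ell_f(G)-\ell_f(F)\bigr).$$

For $(G,M,F)=(S,\emptyset,T)$, the left side is $d_{\rm TBR}(S,T)$ by (2). So this implies Theorem 2.

*Proof.* The potential is $\mu(G,F)+|F|-2u$ and the value is $\ell_f(G)-\ell_f(F)$. Let $X\ne\emptyset$, and use the first case that applies. The new configuration is admissible by Lemma 8, except in Case 3(ii), where we check this directly.

**Case 1: a marked pair $Q=\{a,b\}$ has length 3.** Let its path be $a,p,q,b$. Pass to $(G-Q,\,M\setminus\{Q\},\,F/Q)$. Then $\mu$ drops by at most 1, $|F|$ rises by 1, and $u$ is unchanged. The cost is 0.

Take an optimal extension of a character on $F/Q$ and transfer it to the two hanging subtrees. Give $a$ and $p$ the state of the third neighbour of $p$. Give $b$ and $q$ the state of the third neighbour of $q$. The only possible new mutation edge in $F$ is $pq$. It is a mutation edge exactly when $f(a)\ne f(b)$, and then the component $Q$ also adds 1 to the score of $G$. The gain is 0.

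From now on the configuration is slack.

**Case 2: $G$ has an isolated leaf $x$.** Delete $x$. Each of $\mu$ and $|F|$ drops by at most 1, and $u$ drops by 1, so the cost is 0. Giving $x$ a state that is neutral for $F$ yields gain 0.

**Case 3: $G$ has an unmarked component.** This component has a cherry $\{a,b\}$.

(i) Suppose that $\{a,b\}$ is also a cherry of $F$. Delete $a$. The cost is 0 by Lemma 7(b), and setting $f(a)=f(b)$ yields gain 0.

(ii) Otherwise, cut $\{a,b\}$ off from its component of $G$, unless it is the whole component, and mark it. The new marked pair has length at least 3 and all others have length at least 4, so the result is admissible. The number $\mu$ does not drop and $u$ does not rise, so the cost is 0. The gain is 0 by Lemma 6(a).

From now on every component of $G$ is marked.

**Case 4: $F$ has an isolated leaf $a$.** Let $\{a,b\}\in M$, and delete $a$. Then $\mu$ drops by at most 1, $|F|$ drops by 1, and $b$ becomes an unmarked component. The cost is $1+1+2=4$. Setting $f(a)=1-f(b)$ yields gain 1.

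**Case 5: none of the above.** Choose a cherry $\{a,c\}$ of $F$. It is not a marked pair, so there are distinct marked pairs $\{a,b\}$ and $\{c,d\}$.

(i) Suppose that $\{a,c\}$ is not a whole component of $F$. Delete $a$ and $c$. Then $\mu$ drops by at most 2, $|F|$ is unchanged, and $u$ rises by 2. The cost is 6.

Given a character on the remaining leaves, let $s$ be a state for $\{a,c\}$ that is neutral for $F$.

* If $f(b)\ne s$ or $f(d)\ne s$, give $a$ and $c$ the state $s$. The score of $G$ rises by at least 1 and that of $F$ is unchanged.
* If $f(b)=f(d)=s$, give $a$ and $c$ the state $1-s$. The score of $G$ rises by 2 and that of $F$ by at most 1.

The gain is 1.

(ii) Suppose that $\{a,c\}$ is a whole component of $F$. Delete $a$, $c$ and $b$. Since $b$ is not isolated in $F$, the number $|F|$ drops by exactly 1. Also $\mu$ drops by at most 3 and $u$ rises by 1. The cost is $3+1+2=6$.

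Give $b$ a state that is neutral for $F$, and give $a$ and $c$ the opposite state. The score of $F$ is unchanged and that of $G$ rises by at least 1. The gain is 1.

In every case the cost is at most six times the gain. ∎

## 4. Unboundedly many states: proof of Theorem 3

Call a configuration *separated* if

1. it is admissible;
2. $G$ has at most one unmarked component;
3. every marked pair lies within a component of $F$, and the marked paths are pairwise vertex-disjoint.

**Proposition 10.** Every separated configuration has a character $f$ with
$$\mu(G,F)-|F|\;\le\;\tfrac52\,\bigl(\ell_f(F)-\ell_f(G)-|M|\bigr).$$

Here the larger score is on $F$. Taking $(G,M,F)=(T,\emptyset,S)$ gives Theorem 3.

*Proof.* The potential is $\mu(G,F)-|F|$ and the value is $\ell_f(F)-\ell_f(G)-|M|$.

We will delete only unmarked leaves and whole marked pairs, and we will cut no edge of a surviving marked path. These operations preserve conditions 2 and 3.

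To give a pair a *fresh* state is to give both its leaves a state used nowhere else. In an optimal partition, such a pair is either one block or two singleton blocks.

Let $X\neq\emptyset$, and use the first case that applies.

**Case 1: a marked pair $Q$ has length 3.** Pass to $(G-Q,\,M\setminus\{Q\},\,F/Q)$, which is admissible by Lemma 8(b). Then $\mu$ drops by at most 1 and $|F|$ rises by 1. The cost is 2.

Give $Q$ a fresh state and take an optimal partition in $F$. If $Q$ is a block, remove it. Otherwise remove its two singleton blocks, and split the block that uses the middle edge of the path of $Q$, if there is one. Either way the result is convex in $F/Q$, so $\beta_f(F)\ge\beta_f(F/Q)+1$. Equivalently, $\ell_f(F)\ge\ell_f(F/Q)+2$. The score of $G$ is unchanged and the old configuration has one more marked pair. The gain is 1.

From now on the configuration is slack.

**Case 2: $F$ has an isolated leaf $x$.** It is unmarked by condition 3. Delete it. The cost is 0, and a state that is neutral for $G$ yields gain 0.

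If neither case applies, there are at least two unmarked leaves. This is clear if $M=\emptyset$. Otherwise some component of $F$ has at least five leaves, and hence two disjoint cherries. By slackness and condition 3, each of these cherries contains an unmarked leaf.

We may therefore fix a cherry $\{a,b\}$ of the unmarked component of $G$.

**Case 3: $a$ and $b$ lie in different components of $F$.** Delete both. The result is admissible by Lemma 8(a). Since $|F|$ is unchanged, the cost is 2.

Give $\{a,b\}$ a fresh state. Both leaves are singleton blocks of every optimal partition in $F$, so the score of $F$ rises by 2. The score of $G$ rises by at most 1. The gain is 1.

**Case 4: $\{a,b\}$ is a cherry of $F$.** Delete $a$. The result is admissible by Lemma 8(a). The cost is 0, and $f(a)=f(b)$ yields gain 0.

Now $a$ and $b$ are joined by a path $P$ of length at least 3 in a component $K$ of $F$.

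**Case 5: $P$ meets no marked path.** Cut $\{a,b\}$ off from its component of $G$, if necessary, and mark it. The result is separated, and the cost is 0. The score of $G$ drops by at most 1 while $|M|$ rises by 1, so the gain is 0.

In the remaining cases, choose a marked pair $Q=\{c,d\}$ whose path $R$ meets $P$, subject to one rule. *If $a$ or $b$ is adjacent to a marked path of length 4, let $R$ be such a path, and name $a,b$ so that $a$ is adjacent to $R$.*

**Case 6: $\{a,b\}$ is a cherry of $F-Q$.** Delete $Q$ and then $a$, and let $F'=F-\{a,c,d\}$. Deleting $Q$ suppresses only vertices of $R$, so it preserves slackness. The final result is therefore admissible by Lemma 8(a). We have $|F'|=|F|$, and Lemma 7(b) gives cost 2.

Set $f(a)=f(b)$ and give $Q$ a fresh state. The score of $G$ is unchanged. We claim that $\beta_f(F)\ge\beta_f(F')+2$. Take an optimal partition in $F$.

* If $c$ and $d$ are singleton blocks, remove them and delete $a$ from its block.
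* If $Q$ is a block, then $a$ and $b$ lie in different blocks, because $P$ meets $R$. After removing $Q$ we have a convex partition in $F-Q$. There $\{a,b\}$ is a cherry, so one of $a,b$ is a singleton block. Interchanging $a$ and $b$ preserves both $F-Q$ and $f$, so we may assume it is $a$. Remove this block too.

This proves the claim. Accounting for the marked pair $Q$, the gain is 1.

**The crossing reduction.** Assume from now on that $\{a,b\}$ is not a cherry of $F-Q$. Let $Z$ be the set of leaves of $K$ other than $a,b,c,d$. We claim:

$(*)$ Each of $P$ and $R$ has at least two hanging subtrees that contain leaves of $Z$.

For $P$, this holds because $\{a,b\}$ has length at least 3 in $F-Q$. The path $R$ has at least three hanging subtrees. If $(*)$ failed for $R$, it would have exactly three, two of them being the single leaves $a$ and $b$. Then $\{a,b\}$ would be a cherry of $F-Q$, a contradiction.

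By $(*)$, the subtrees $P$, $R$ and $K[Z]$ intersect pairwise. By the Helly property of subtrees of a tree, they have a common vertex $v$. Let $e$ be an edge of $K|Z$ whose corresponding path in $K$ contains $v$. Define
$$F_0=F-\{a,b,c,d\},\qquad F^*=F_0\text{ with }e\text{ cut}.$$
No surviving marked path uses $e$, since such a path would meet $R$ at $v$.

The *crossing reduction* deletes $a,b,c,d$ and replaces $F_0$ by $F^*$. We show that it has cost 5 and gain 2 for every such choice of $v$ and $e$. Admissibility is treated in Cases 7 and 8.

The number $\mu$ drops by at most 4 under the four deletions and does not drop when $e$ is cut. Also $|F^*|=|F|+1$. So the cost is 5.

Give $\{a,b\}$ and $Q$ two different fresh states, and take an optimal partition in $F$. The two pairs cannot both be blocks, since both paths contain $v$.

* If neither is a block, remove the four singleton blocks and split the block that uses $e$, if there is one.
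* If exactly one is a block, remove it and the two singleton blocks of the other pair. No remaining span contains $v$, so none uses $e$.

In both cases the result is convex in $F^*$. Thus $\beta_f(F)\ge\beta_f(F^*)+3$, that is, $\ell_f(F)\ge\ell_f(F^*)+4$. The score of $G$ rises by at most 1 and there is one more marked pair. So the gain is 2.

**Case 7: neither $a$ nor $b$ is adjacent to a marked path of length 4.** We show that deleting $a,b,c,d$ preserves slackness. The crossing reduction then gives an admissible configuration by Lemma 8(a).

Let $R'\ne R$ be a marked path in $K$. Its length drops by the number of its hanging subtrees whose leaves all lie in $\{a,b,c,d\}$. The path $R$ lies in one subtree $U$ hanging from $R'$. All but one of the subtrees hanging from $R$ lie inside $U$, so $U$ contains a leaf of $Z$ by $(*)$. Since $P$ meets $R$, the subtree $U$ also contains at least one of $a,b$.

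Hence at most one subtree hanging from $R'$ disappears, and such a subtree must be the single leaf $a$ or $b$. If this happens, $R'$ had length at least 5 by the assumption of this case. So its length remains at least 4.

**Case 8: $R$ has length 4 and $a$ is adjacent to $R$.** The subtrees hanging from $R$ have leaf sets $\{a\}$, $B$ and $C$, where $b\in B$. By $(*)$, we have $B\ne\{b\}$. Choose $v$ to be the vertex of $R$ at which $B$ hangs. Choose $e$ to be the edge of $K|Z$ that separates $B\setminus\{b\}$ from $C$. These are valid choices for the crossing reduction.

Consider deleting only $a$. This gives an admissible configuration, with cost 1 and gain 0 (use a state that is neutral for $G$). The pair $Q$ now has length 3, so we can apply Case 1 to it. We obtain a separated configuration with forest $F_1=(F-a)/Q$, in which $K$ is replaced by $K|B$ and $K|C$. Note that $F^*=F_1-b$.

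* If this configuration is slack, then deleting $b$ from it gives an admissible configuration by Lemma 8(a). That is exactly the result of the crossing reduction, so we use the crossing reduction.
* If it is not slack, apply Case 1 to it once more. The deletion of $a$ and the two applications of Case 1 together have cost $1+2+2=5$ and gain $0+1+1=2$.

In every case the cost is at most $5/2$ times the gain. ∎

## 5. The kernel and other consequences

We use the following result of Deen et al. [4, Section 3], which builds on [9, 10].

> Cherry and chain reduction preserve $d^t_{\rm MP}$ for every $t\in\{2,3,\dots,\infty\}$. If neither rule applies to two distinct trees $S',T'$ on $X'$, then $|X'|\le20\,d_{\rm TBR}(S',T')$.

**Proof of Theorem 1.** Apply the rules exhaustively, in polynomial time, to obtain $S',T'$ on $X'$. Since $S\ne T$, Theorem 2 gives $d^t_{\rm MP}(S,T)>0$, so $S'\ne T'$. By Theorem 2 applied to the reduced trees,
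$$|X'|\le20\,d_{\rm TBR}(S',T')\le120\,d^t_{\rm MP}(S',T')=120\,d^t_{\rm MP}(S,T).$$
For $t=\infty$, Theorem 3 gives the constant $20\cdot\frac52=50$.

The kernelization accepts if $S=T$, rejects if $|X'|>120k$ (or $|X'|>50k$ when $t=\infty$), and otherwise returns $(S',T',k)$. ∎

For fixed finite $t$, enumerating the characters of the kernel therefore decides the problem in time $2^{O(k)}+n^{O(1)}$.

**Proof of Corollary 4.** Parts (a) and (b) follow from (1) and Theorems 2 and 3.

For (c), recall the definitions from [4]. A quartet $q$ is *incompatible* if $S|q\ne T|q$. If $S|q=ab|cd$, its *legs* are the $a$–$b$ and $c$–$d$ paths in $S$.

Let $f$ be the character from Theorem 2. By Menger's theorem, $S$ contains $\ell_f(S)$ edge-disjoint paths that join leaves of different states. Since $S$ is binary, these paths are vertex-disjoint. Fix an optimal extension of $f$ to $T$. For each of the paths, the path in $T$ with the same ends contains a mutation edge. Assign the path to one such edge.

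Now pair up paths assigned to the same edge. At most one path per mutation edge is left over, so we obtain at least
$$\tfrac12\bigl(\ell_f(S)-\ell_f(T)\bigr)\ge d_{\rm TBR}(S,T)/12$$
pairs. The two paths of a pair are disjoint in $S$, while their counterparts in $T$ share an edge. Their ends therefore form an incompatible quartet, and the legs of all these quartets are disjoint. ∎

The fractional optimum of the quartet packing program of [4, 5] is at most $d_{\rm TBR}$ by weak duality. Its integrality gap is therefore at most 12, which proves the half of the conjecture left open in [5].

## 6. Proof of Proposition 5

Fix a tree $T$ with $n$ leaves, and obtain $S$ by permuting its labels uniformly at random.

**The two-state distance.** Let $Z_n(\theta)=\sum_f\theta^{\ell_f(T)}$, summed over all $f:X\to\{0,1\}$. For $n\geq 3$ and a cherry $\{a,b\}$,
$$\ell_f(T)=\begin{cases}\ell_f(T-a)&\text{if }f(a)=f(b),\\ \ell_f(T-\{a,b\})+1&\text{otherwise.}\end{cases}$$
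Hence $Z_n$ does not depend on the shape of $T$, as is known from Steel [11], and
$$Z_n=Z_{n-1}+2\theta Z_{n-2}.$$
It follows that $Z_n(45)=O(10^n)$ and $Z_n(1/45)=O(1.05^n)$.

Call $f$ *balanced* if each state occurs at least $4n/9$ times. A score is at most the number of leaves in either state. So every $f$ with $|\ell_f(S)-\ell_f(T)|\ge4n/9$ is balanced.

Let $f$ be balanced, with $j$ leaves in state 1. Then $\binom nj=\Omega(1.98^n)$ by Stirling's formula, because $9/(4^{4/9}5^{5/9})>1.98$. A random permutation makes $f$ uniform among these $\binom nj$ characters, so $\mathbb E\,45^{\ell_f(S)}\le Z_n(45)/\binom nj$. Therefore
$$\mathbb E\sum_{f\text{ balanced}}45^{\ell_f(S)-\ell_f(T)}=O\bigl((10\cdot1.05/1.98)^n\bigr)=O(5.31^n).$$
The same bound holds with $1/45$ in place of $45$. Since $45^{4/9}>5.4$, Markov's inequality gives $d^2_{\rm MP}(S,T)<4n/9$ with probability $1-o(1)$.

**The TBR distance.** Sharper estimates for random trees appear in [2], but a simple count suffices here. A permutation that admits an agreement forest with $m$ blocks is determined by

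* two convex partitions of $T$, with at most $4^n$ choices each, since each arises by removing a set of edges;
* a bijection between their blocks, with $m!$ choices;
* isomorphisms between corresponding blocks, with at most $4^n$ choices in total, since a binary tree with $s$ leaves has at most $s2^{s-1}\le4^s$ automorphisms.

So there are at most $64^n m!$ such permutations. For fixed $\varepsilon>0$, the sum of these bounds over $m\le(1-\varepsilon)n+1$ is $o(n!)$. Thus $d_{\rm TBR}(S,T)\ge(1-\varepsilon)n$ with probability $1-o(1)$.

For large $n$, some pair of trees satisfies both estimates. Hence $C\ge\frac94(1-\varepsilon)$ for every $\varepsilon>0$. ∎

The supremum of $d_{\rm TBR}/d^2_{\rm MP}$ thus lies in $[9/4,\,6]$, and that of $d_{\rm TBR}/d^\infty_{\rm MP}$ lies in $[2,\,5/2]$. Their exact values remain open.
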